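# A Lai–Robbins theorem for linear bandits with arbitrary covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal asymptotic regret, including its constant, for finite-armed linear contextual bandits with Gaussian noise and an arbitrary bounded context distribution. For Lebesgue-almost every parameter it equals $(\kappa+\Gamma+o(1))\log T$, where $\kappa$ is a Cramér–Rao cost of estimation and $\Gamma$ is a Lai–Robbins cost of testing. No margin, gap, density or diversity condition is assumed. One policy attains this value without knowing the context distribution or the horizon. The same policy has worst-case regret $O(d\sqrt T\log^2T)$ and adapts to every margin exponent.

## 1. Introduction

**The model.** A *context* is a list $c=(b_a,x_a)_{a=1}^K$ of offsets $b_a\in\mathbb R$ and features $x_a\in\mathbb R^d$ with $|x_a|\le1$. Arm $a$ has mean reward $b_a+x_a\cdot\theta$, where $\theta\in\mathbb R^d$ is unknown. Its gap $\Delta_a$ is the largest mean minus its own.

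In round $t$ the learner sees a context $c_t$, drawn independently from a law $P$, and plays an arm. Write $X_t$ for the feature of that arm and $r_t$ for its gap. After subtracting the known offset, the learner observes
$$Y_t=X_t\cdot\theta+\varepsilon_t,$$
with independent $N(0,1)$ noise. Any known variance reduces to this case by scaling. The regret is $R_T(\theta)=\mathbb E_\theta\sum_{t\le T}r_t$. A policy is one sequence of possibly randomized rules, used for all horizons.

We assume only that $P$ has bounded support and that $\theta$ is identifiable, that is, $\sum_a\mathbb E\,x_ax_a^\top\succ0$. Identifiability can always be arranged by restricting to the span of the features.

**Previous results.** There are two lines of work.

*Exact constants for finitely many contexts.* Lai and Robbins [11] found the optimal coefficient of $\log T$ for classical bandits. This was extended to structured problems [7], to linear bandits [4, 10, 12], and to linear contextual bandits with finitely many contexts [8, 17]. Hao, Lattimore and Szepesvári [8] leave the asymptotics for continuous context spaces as an open problem. They also ask about simultaneous near-minimax regret. The worst-case bound obtained in [17] grows linearly with the number of contexts.

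*Rates for continuous contexts.* Woodroofe [19] and Sarkar [15] proved asymptotic Bayes optimality of the myopic rule in one-parameter, one-armed problems, under support conditions that make exploration unnecessary; see also the survey [9]. Goldenshluger and Zeevi [5] found the minimax rates for Woodroofe's problem under a margin condition. They needed different policies for small and large margin exponents. Regret $O(\log T)$ in higher dimensions was proved in [2, 3, 6, 16], with the optimal order $d\log T$ for certain classes in [16]. These bounds assume a margin condition together with nondegenerate covariates on the regions where the arms are optimal. They do not identify the constant.

**What is new.** We solve the asymptotic problem for every $P$. To our knowledge, even the existence of a policy with $O(\log T)$ regret for every $P$ and almost every $\theta$ was not known. The answer is not the direct analogue of the finite-context formula: it contains a second term, which vanishes whenever there are finitely many contexts.

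## 2. Results

Write $\|y\|_A^2=y^\top Ay$. Let $Q$ be the law of the pair $Z=(c,U)$, where $c\sim P$ and $U$ is an independent uniform arm. We regard $x=x_U$ and $\Delta=\Delta_U$ as functions of $Z$, and write $Q(f)=\int f\,dQ$. Let $\operatorname{gap}(c)\in(0,\infty]$ be the smallest positive $\Delta_a$. The value function
$$h(\theta)=\mathbb E\max_a(b_a+x_a\cdot\theta)$$
is convex.

Call $\theta$ *tie-free* if, for $P$-almost every $c$, all optimal arms have the same feature $x^*=x^*(c)$. In that case put
$$g=\mathbb Ex^*,\qquad \Sigma=\mathbb E\,x^*x^{*\top},\qquad V=\operatorname{range}\Sigma,\qquad \Phi(y)=h(\theta+y)-h(\theta)-g\cdot y .$$
Let $\Pi$ be the orthogonal projection onto $V$, and let $y^\perp=y-\Pi y$.

**Definition.** A tie-free $\theta$ is *regular* if there is a matrix $H=\Pi H\Pi\succeq0$ such that
$$\Phi(y)=\tfrac12\|y\|_H^2+o(|\Pi y|^2)\qquad(y\to0).\tag{1}$$

Thus $H$ is the Hessian of $h$, and $\Phi$ vanishes near $0$ in $V^\perp$. If $\Sigma$ is invertible, (1) just says that $h$ has a second-order expansion at $\theta$.

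**Theorem 1.** For every $P$, Lebesgue-almost every $\theta$ is regular.

For regular $\theta$ and $u\in V^\perp$, let
$$N(u)=\inf\{n\ge0:\ |x\cdot u|\le n\Delta\ \ Q\text{-a.s.}\}.$$
With $\Sigma^+$ the pseudoinverse, define
$$\kappa(\theta)=\tfrac12\operatorname{tr}(H\Sigma^+),$$
$$\Gamma(\theta)=\inf\Big\{Q(w\Delta):\ Q\big(w\,(x\cdot u)^2\big)\ge2N(u)^2\ \text{ for all }u\in V^\perp\Big\}.$$
The infimum is over bounded measurable functions $w\ge0$ of $Z$. Both constants are finite, by Lemma 4 below.

Optimal play reveals $\Pi\theta$ at rate $t^{-1/2}$, and the remaining error costs $\kappa/t$ in round $t$. Optimal play reveals nothing about $\theta^\perp$. The constant $\Gamma$ is the least cost of excluding the perturbations in $V^\perp$ that would change the optimal rule.

Call a policy *consistent* for $P$ if, for almost every $\theta$, $R_T(\theta)=o(T^p)$ for all $p>0$.

**Theorem 2 (main theorem).**

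(a) Every policy that is consistent for $P$, even one that knows $P$, satisfies
$$\liminf_{T\to\infty}\frac{R_T(\theta)}{\log T}\ge\kappa(\theta)+\Gamma(\theta)\quad\text{for almost every }\theta .$$

(b) The policy of Section 5, which depends only on $d$ and $K$, satisfies
$$\limsup_{T\to\infty}\frac{R_T(\theta)}{\log T}\le\kappa(\theta)+\Gamma(\theta)\quad\text{for every }P\text{ and every regular }\theta .$$

Hence this policy is consistent for every $P$, and its ratio $R_T/\log T$ converges to $\kappa+\Gamma$ almost everywhere.

The convergence is not uniform in $(P,\theta)$, but the same policy also has uniform guarantees. Put $\ell_t=\log(t+20)$.

**Theorem 3.** The policy of Section 5 has the following properties.

(a) If $|\theta|,|b_a|\le\sqrt d$, then $R_T\le Cd\sqrt T\,\ell_T^2$ for all $T$, with an absolute constant $C$.

(b) Suppose that $\theta$ is tie-free, $|\theta|,|b_a|\le S$, $\Sigma\succeq pI$ with $p>0$, and $P(\operatorname{gap}\le\delta)\le C_*\delta^\alpha$ for all $\delta>0$. Then
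$$R_T\le C\sum_{t\le T}t^{-(1+\alpha)/2},\qquad \mathbb E\,\#\{t\le T:r_t>0\}\le C\sum_{t\le T}t^{-\alpha/2},$$
where $C$ depends only on $d,S,p,C_*,\alpha$.

Part (a) is optimal up to logarithms among bounds that do not depend on $K$ [13, Ch. 24]. Part (b) gives the better of the two rates of [5] for every $\alpha$ with one policy. For bounded covariates, this answers the question in [5, Remark 4.3].

**Examples.**

1. *Woodroofe's problem.* The means are $0$ and $\xi-\theta$. Let $\xi$ be bounded, with distribution function $F$ and essential supremum $\bar\xi$. Then $H=F'(\theta)$ and $\Sigma=1-F(\theta)$ almost everywhere, so
$$\kappa+\Gamma=\frac{F'(\theta)}{2(1-F(\theta))}\quad(\theta<\bar\xi),\qquad \kappa+\Gamma=\frac2{\theta-\bar\xi}\quad(\theta>\bar\xi).$$
Below $\bar\xi$, the optimal constant is half the hazard rate of the covariate.

2. *The linear response model* [6]. The means are $\theta_1\cdot\xi$ and $\theta_2\cdot\xi$, with $\xi\in\mathbb R^m$ spherically symmetric. Then $h=\frac12|\theta_1-\theta_2|\,\mathbb E|\xi_1|$ and $\Sigma=\frac12(\mathbb E\xi_1^2)I$. So $\Gamma=0$ and
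$$\kappa=\frac{(m-1)\,\mathbb E|\xi_1|}{|\theta_1-\theta_2|\,\mathbb E\xi_1^2}.$$

3. *Finitely many contexts.* Every tie-free $\theta$ is regular with $H=0$, and $\Gamma$ is the constant of [8].

4. *Both terms present.* Take means $0$, $\xi-\theta_1$ and $\theta_2$, with $\xi$ uniform on $[0,1]$, $0<\theta_1<1$ and $\theta_2<0$. Then $\kappa=1/(2-2\theta_1)$ and $\Gamma=2/|\theta_2|$.

**Conventions.** Let $\mathcal F_t$ contain everything observed through round $t$, including the policy's randomization. Outside the proof of Theorem 3, constants $C$ may depend on $P$ and $\theta$.

## 3. Geometry of the value function

For tie-free $\theta$ we have $\Phi(y)=\mathbb E\phi_c(y)$, where
$$\phi_c(y)=\max_a\{(x_a-x^*)\cdot y-\Delta_a\}.$$
This function is convex, and $0\le\phi_c(y)\le2|y|$.

### Proof of Theorem 1

For each $c$, ties between distinct features occur only on finitely many hyperplanes. By Fubini's theorem, almost every $\theta$ is tie-free.

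*Only countably many subspaces occur as $V(\theta)$.* Let $x^{(1)},x^{(2)},\dots$ be independent copies of $x$ under $Q$. Suppose $V=V(\theta)$ has dimension $k$. For every proper subspace $W\subset V$ we have $P(x^*\in V\setminus W)>0$, and so $Q(x\in V\setminus W)>0$. By induction, $x^{(1)},\dots,x^{(k)}$ span exactly $V$ with positive probability. For fixed $k$ these events are disjoint for different $V$, which proves the claim.

It therefore suffices to fix one such $V$. Almost every context has an arm with feature in $V$, so we may define
$$h_V(\theta)=\mathbb E\max_{a:\,x_a\in V}(b_a+x_a\cdot\theta),\qquad f=h-h_V\ge0,\qquad E=\{f=0\}.$$
The closed set $E$ contains every tie-free $\theta$ with $V(\theta)=V$. The function $h_V$ is convex and depends only on $\Pi\theta$. Hence $f$ is convex on each coset of $V^\perp$, and the section of $E$ by each coset is convex.

Alexandrov's theorem states that a finite convex function on $\mathbb R^d$ has a second-order Taylor expansion at almost every point. Let $E'\subset E$ be the set of Lebesgue density points of $E$ at which both $h$ and $h_V$ have such expansions. Then $E\setminus E'$ is null.

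At $\theta\in E'$, the expansion of $f$ has no constant or linear term, because $f$ attains its minimum $0$ there. A nonzero quadratic term would make $f$ positive on an open cone near $\theta$, contradicting density. Therefore
$$f(\theta+y)=o(|y|^2)\qquad(\theta\in E').\tag{2}$$

We improve the right side to $o(|\Pi y|^2)$. If $V=\mathbb R^d$ there is nothing to do. Otherwise, Fubini's theorem shows that $E'$ has full measure in almost every section of $E$. The boundary of a convex section is null in its coset. So almost every $\theta\in E$ belongs to $E'$ and lies in the interior of a simplex in $\theta+V^\perp$ whose vertices $\theta_i$ belong to $E'$. For small $y$, convexity on cosets and (2) give
$$0\le f(\theta+y)\le\max_if(\theta_i+\Pi y)=o(|\Pi y|^2).$$
Add the Taylor expansion of $h_V(\theta+y)=h_V(\theta+\Pi y)$. This gives (1) up to a linear term, which vanishes because $\Phi\ge0$. ∎

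**Lemma 4.** Let $\theta$ be regular.

(a) $|x^\perp|\le C\Delta$ holds $Q$-almost surely. Moreover, $N$ is a norm on $V^\perp$, and $\Gamma<\infty$.

(b) $\Phi(y)\le C|y|^2$ for all $y$. The function $\psi_c(\tau)=\max_a\{\tau|x_a-x^*|-\Delta_a\}$ satisfies $\mathbb E\psi_c(\tau)\le C\tau^2$ for all $\tau>0$.

(c) Let $a(c)$ be any rule that is optimal for the parameter $\theta+y$. As $y\to0$,
$$\mathbb E\Delta_{a(c)}\le\tfrac12\|y\|_H^2+o(|\Pi y|^2),\qquad \mathbb Ex_{a(c)}=g+Hy+o(|y|).$$

*Proof.* (a) By (1), $\Phi$ vanishes on a ball of some radius $\delta>0$ in $V^\perp$. Since $x^*\in V$, almost surely $x\cdot u\le\Delta$ for all $u$ in a countable dense subset of that ball. Hence $\delta|x^\perp|\le\Delta$, and $N$ is a finite seminorm. Identifiability says that $Q(xx^\top)\succ0$. So $N$ is a norm, and a large constant $w$ is feasible for $\Gamma$.

(b) The first bound follows from (1) and $\Phi(y)\le2|y|$. Next, $\psi_c(\tau)=\max_{|y|\le\tau}\phi_c(y)$. By convexity and nonnegativity, this is at most the sum of $\phi_c$ over the vertices of $[-\tau,\tau]^d$. Take expectations.

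(c) The arm $a(c)$ attains $\phi_c(y)$. So for $\eta>0$,
$$\phi_c((1+\eta)y)\ge(1+\eta)\phi_c(y)+\eta\Delta_{a(c)}.$$
By (1), $\mathbb E\Delta_{a(c)}\le\frac{1+\eta}2\|y\|_H^2+o(|\Pi y|^2)/\eta$. Let $y\to0$ and then $\eta\to0$.

The vector $\mathbb Ex_{a(c)}-g$ is a subgradient of $\Phi$ at $y$. For $y\ne0$ and any unit vector $e$, its inner product with $e$ is at most
$$\frac{\Phi(y+\eta|y|e)-\Phi(y)}{\eta|y|}=Hy\cdot e+O(\eta|y|)+o(|y|)/\eta,$$
uniformly in $e$. The same limits give the second claim. ∎

## 4. Proof of the lower bound

We split the regret as $r_t=\min(r_t,\epsilon)+(r_t-\epsilon)_+$. The first part accounts for $\kappa$ and the second for $\Gamma$.

We use the martingale strong law: a square-integrable martingale $M$ with predictable quadratic variation $\langle M\rangle$ satisfies $M_T=o(\langle M\rangle_T)+O(1)$ almost surely.

### 4.1 The cost of estimation

The next bound is in the spirit of Rissanen's almost-everywhere bounds for prediction [14].

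**Proposition 5.** For a consistent policy, almost every $\theta$ and every $\epsilon>0$,
$$\liminf_{T\to\infty}\frac1{\log T}\,\mathbb E_\theta\sum_{t\le T}\min(r_t,\epsilon)\ge\kappa(\theta).$$

*Proof.* There is nothing to prove when $V(\theta)=\{0\}$. Fix one of the countably many other possible subspaces $V$, and fix $u_0\in V^\perp$. By Fubini's theorem, it suffices to treat almost every $\theta\in u_0+V$ that is regular, has $V(\theta)=V$, and has subpolynomial regret.

**Step 1: a Bayesian martingale.** Give $\theta$ the prior $N(u_0,\Pi)$. The posterior given $\mathcal F_{t-1}$ is Gaussian. Call its mean $m_t$. Its precision, as an operator on $V$, is $J_t=I+\sum_{s<t}(\Pi X_s)(\Pi X_s)^\top$, and
$$e_t:=m_t-\theta=J_t^{-1}\Pi\Big(\sum_{s<t}X_s\varepsilon_s-\theta\Big).\tag{3}$$

Let $\bar x_t=\mathbb E[X_t\mid\mathcal F_{t-1}]$, and let $g_t$ be the mean feature of a rule that is optimal for $m_t$. Put
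$$\zeta_t=\bar x_t-g_t,\qquad W_t=\sum_{s\le t}\zeta_s,\qquad M_T=\sum_{t\le T}W_t\cdot(m_{t+1}-m_t).$$
The vector $W_t$ is bounded and $\mathcal F_{t-1}$-measurable. So $M$ is a square-integrable martingale under the Bayesian law. The conditional covariance of $m_{t+1}-m_t$ is $\mathbb E[J_t^{-1}-J_{t+1}^{-1}\mid\mathcal F_{t-1}]$, which is at most $J_t^{-2}$ by the Sherman–Morrison formula. Thus, almost surely,
$$M_T=o\Big(\sum_{t\le T}|J_t^{-1}W_t|^2\Big)+O(1).\tag{4}$$
By Fubini's theorem, (4) holds $\mathbb P_\theta$-almost surely for almost every $\theta\in u_0+V$. Fix such a $\theta$ with the three properties above. The remaining statements hold $\mathbb P_\theta$-almost surely.

**Step 2: the estimation error.** Markov's inequality and the Borel–Cantelli lemma along $T=2^j$ give $\sum_{t\le T}r_t=o(T)$. A round with $X_t\ne x^*(c_t)$ costs at least $\operatorname{gap}(c_t)$. For every $\delta>0$, the number of such rounds is therefore at most
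$$\#\{t\le T:\operatorname{gap}(c_t)\le\delta\}+o(T)/\delta.$$
Letting $\delta\to0$ shows that this number is $o(T)$. Hence $J_t/t\to\Sigma$ on $V$.

We claim that
$$|e_t|^2=O\Big(\frac{\log\log t}t\Big),\qquad \frac1{\log T}\sum_{t\le T}e_te_t^\top\to\Sigma^+.\tag{5}$$
The second statement is a quadratic strong law (cf. [18]); we include the proof.

Fix a unit vector $y\in V$ and put $\sigma_t=\sum_{s\le t}(y\cdot X_s)\varepsilon_s$. The sub-Gaussian maximal inequality on dyadic blocks gives $\sigma_t^2=O(t\log\log t)$. Telescoping $\sigma_t^2/t$ gives
$$q_T:=\sum_{t=2}^T\frac{\sigma_{t-1}^2}{t(t-1)}=\sum_{t\le T}\frac{(y\cdot X_t)^2\varepsilon_t^2}t+2\sum_{t\le T}\frac{\sigma_{t-1}(y\cdot X_t)\varepsilon_t}t-\frac{\sigma_T^2}T .$$
Replacing $\varepsilon_t^2$ by $1$ changes the first sum on the right by an $L^2$-bounded martingale. So that sum is $(\|y\|_\Sigma^2+o(1))\log T$. The second sum is a martingale with predictable variation at most $q_T$, so it is $o(q_T)+O(1)$. Hence $q_T/\log T\to\|y\|_\Sigma^2$. Polarization and (3) now give (5).

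**Step 3: comparison with the posterior-greedy rule.** For $|y|\le\epsilon/2$, the number $(x_a-x^*)\cdot y-\phi_c(y)$ is at most $\Delta_a$ and at most $\epsilon$. Therefore
$$\rho_t:=\mathbb E_\theta[\min(r_t,\epsilon)\mid\mathcal F_{t-1}]\ge(\bar x_t-g)\cdot y-\Phi(y)\qquad(|y|\le\epsilon/2).\tag{6}$$

First take $y$ to be a small fixed multiple of $\bar x_t-g$. Lemma 4(b) gives $|\bar x_t-g|^2\le C\rho_t$, where $C$ may now depend on $\epsilon$. Lemma 4(c) gives $g_t=g+He_t+o(|e_t|)$. Writing $A_T=\log T+\sum_{t\le T}\rho_t$, we obtain from (5)
$$\sum_{t\le T}|\zeta_t|^2=O(A_T).\tag{7}$$

Next take $y=e_t$ in (6). For large $t$,
$$\rho_t\ge\zeta_t\cdot e_t+\tfrac12\|e_t\|_H^2-o(|e_t|^2).\tag{8}$$
Summation by parts gives $\sum_{t\le T}\zeta_t\cdot e_t=W_T\cdot e_{T+1}-M_T$. By Cauchy–Schwarz, (5) and (7),
$$|W_T\cdot e_{T+1}|=O\big(\sqrt{A_T\log\log T}\big)=o(A_T).$$
Hardy's inequality gives $\sum_{t\le T}|W_t/t|^2\le4\sum_{t\le T}|\zeta_t|^2$. Since $J_t^{-1}=O(1/t)$, (4) and (7) yield $M_T=o(A_T)$.

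Summing (8) and using (5), we get $\sum_{t\le T}\rho_t\ge\kappa\log T-o(A_T)$. Thus $\liminf\sum_{t\le T}\rho_t/\log T\ge\kappa$ almost surely. Fatou's lemma completes the proof. ∎

### 4.2 The cost of testing, and the proof of Theorem 2(a)

By Theorem 1, countability and Fubini's theorem, almost every $\theta$ has the following properties. It is regular, it satisfies Proposition 5, and the regret is subpolynomial at $\theta$ and at $\theta\pm u$ for almost every $u\in V^\perp$. Fix such a $\theta$. If $V^\perp=\{0\}$, then $\Gamma=0$ and we are done.

Otherwise put $\bar G_T=\mathbb E_\theta\sum_{t\le T}X_tX_t^\top$. We apply the change of measure of Lai and Robbins. Take $u$ as above with $N(u)>1$. After changing its sign if necessary, $P(\phi_c(u)>0)>0$. So for some $\delta>0$ the set
$$D=\{c:\phi_c(u)\ge\delta,\ \operatorname{gap}(c)\ge\delta\}$$
has probability $p>0$. An arm that is optimal under $\theta$ has gap $\phi_c(u)$ under $\theta+u$. Hence on $D$, the gaps of any arm under $\theta$ and under $\theta+u$ sum to at least $\delta$.

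Let $E$ be the event that the $\theta$-gaps of the first $T$ arms played sum to at least $\delta pT/4$. With probability at least $1-e^{-pT/8}$, at least $pT/2$ contexts lie in $D$. By Markov's inequality,
$$\mathbb P_\theta(E)+\mathbb P_{\theta+u}(E^c)\le\frac{4(R_T(\theta)+R_T(\theta+u))}{\delta pT}+e^{-pT/8}\le T^{-1+o(1)}.$$
By the Bretagnolle–Huber inequality [13, Thm. 14.2], the left side is at least $\frac12e^{-\mathrm{KL}}$. The divergence between the two laws of the history is $\mathrm{KL}=\frac12\|u\|_{\bar G_T}^2$. Thus
$$\liminf_{T\to\infty}\|u\|_{\bar G_T}^2/\log T\ge2\quad\text{for almost every }u\in V^\perp\text{ with }N(u)>1.\tag{9}$$

Suppose $R_T/\log T\to L<\infty$ along a subsequence. By Lemma 4(a), $\|u\|_{\bar G_T}^2\le CR_T|u|^2$ on $V^\perp$. Along a further subsequence, the forms $\bar G_T/\log T$ therefore converge on $V^\perp$. By (9), continuity and homogeneity, the limit is at least $2N(u)^2$ for every $u\in V^\perp$.

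Let $\nu_T\le KT$ be the $Q$-density of the expected occupation measure of the first $T$ context–arm pairs. Put $w=\nu_T(1-\epsilon/\Delta)_+$, with $w=0$ where $\Delta=0$. Then $Q(w\Delta)=\mathbb E_\theta\sum_{t\le T}(r_t-\epsilon)_+$. Since $|x\cdot u|\le N(u)\Delta$,
$$Q(w(x\cdot u)^2)\ge\|u\|_{\bar G_T}^2-\epsilon N(u)^2R_T\ge(2-\epsilon L-o(1))N(u)^2\log T,$$
uniformly in $u\in V^\perp$. By the definition of $\Gamma$, we have $Q(w\Delta)\ge(1-\epsilon L/2-o(1))\Gamma\log T$. Adding Proposition 5 gives $L\ge\kappa+(1-\epsilon L/2)\Gamma$. Let $\epsilon\to0$. ∎

## 5. The policy

The policy is greedy in most rounds. As in [4, 8, 12], it explores according to an estimated solution of the lower-bound program. As in [8], it uses optimism as a fallback. The weighted estimator and the alarm below allow it to work without a minimum gap and without continuity of $\Gamma$.

Put $L_t=\log\ell_t$ and $\tau_t=\ell_t^2/\sqrt t$. In each round, draw a uniform arm $U_t$ and a uniform number $\upsilon_t\in[0,1]$, independently of everything else. Set $Z_t=(c_t,U_t)$. Let $I_t\in\{0,1\}$ indicate whether round $t$ is used for exploration.

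**Estimator.** Define
$$G_t=I+\sum_{s<t}X_sX_s^\top,\qquad F_t=I+\sum_{s<t}I_sX_sX_s^\top,\qquad B_t=F_t+G_t/\ell_t,$$
$$\hat\theta_t=B_t^{-1}\sum_{s<t}(I_s+1/\ell_t)X_sY_s,\qquad \beta_t=\sqrt{2\ell_t+\log\det F_t}+4\sqrt d\,\ell_t^{1/4}.$$
We always have $\beta_t\le6\sqrt{d\ell_t}$. The weights make the confidence radius asymptotic to $\sqrt{2\log t}$ while keeping the estimator efficient. Let $\hat\Delta$ denote gaps computed from $\hat\theta_t$.

**Alarm.** In context $c_t$, let $\hat a$ be an optimal arm for $\hat\theta_t$. Put
$$z_a=x_a-x_{\hat a},\qquad \|z\|_t=\|z\|_{B_t^{-1}},\qquad \omega_t=\max_a\{\tau_t|z_a|-\hat\Delta_a\}\ge0 .$$
Round $t$ *raises an alarm* if $\beta_t\|z_a\|_t>\hat\Delta_a+\omega_t$ for some $a$. This means that the worst loss of $\hat a$ over the confidence ellipsoid exceeds its worst loss over the ball of radius $\tau_t$ about $\hat\theta_t$.

**Plan.** If $G_t\succeq\sqrt t\,I$, set $w_t=0$. Otherwise, let $Q_t$ be the empirical law of $Z_1,\dots,Z_{t-1}$, viewed as points of Euclidean space. Minimize $Q_t(w\hat\Delta)$ over $L_t$-Lipschitz functions $0\le w\le L_t$, subject to
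$$2\,x(Z_s)x(Z_s)^\top\preceq\big(\hat\Delta(Z_s)+1/L_t\big)^2\big(Q_t(wxx^\top)+G_t/\sqrt t\big)\qquad(s<t).\tag{10}$$
This is a semidefinite program in the values $w(Z_s)$. Take its solution of least norm and extend it by
$$\hat w_t(Z)=\min\Big\{L_t,\ \min_{s<t}\big(w(Z_s)+L_t|Z-Z_s|\big)\Big\}.$$
If the program is infeasible, take $\hat w_t=0$. Set $w_t=\hat w_t+\ell_t^{-1/2}$.

**Action.** Let $k_t$ be the number of safety rounds before round $t$. Use the first rule that applies.

1. *Safety round.* If round $t-1$ raised an alarm and $k_t<\ell_t^2$, play $U_t$.
2. *Planned round.* If $\upsilon_t\le w_t(Z_t)/t$, play $U_t$.
3. *Optimistic round.* If round $t$ raises an alarm, play an arm maximizing $b_a+x_a\cdot\hat\theta_t+\beta_t\|x_a\|_t$.
4. *Greedy round.* Play $\hat a$.

Set $I_t=1$ in cases 1 and 2, and $I_t=0$ otherwise.

## 6. Basic estimates and the proof of Theorem 3

Put $S_t=\sum_{s<t}X_s\varepsilon_s$, $S'_t=\sum_{s<t}I_sX_s\varepsilon_s$ and $\gamma_t=\|\hat\theta_t-\theta\|_{B_t}$. Then
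$$(G_t+\ell_tF_t)(\hat\theta_t-\theta)=S_t+\ell_tS_t'-(\ell_t+1)\theta.\tag{11}$$

We use two results from [1, Theorem 1 and Lemma 11]. First, with probability at least $1-e^{-q}$,
$$\|S_s\|^2_{G_s^{-1}}\le2q+\log\det G_s\quad\text{for all }s,$$
and the same holds for the pair $(S'_s,F_s)$. Second, $\sum_{t\le T}\|X_t\|^2_{G_t^{-1}}\le2d\ell_T$.

Let $\mathcal M(q)$ be the event that both self-normalized bounds hold. It has probability at least $1-2e^{-q}$. On it, (11) gives
$$\gamma_s\le\sqrt{2q+\log\det F_s}+\sqrt{d+2q/\ell_s}+2|\theta|\quad\text{for all }s.\tag{12}$$

In any round, with $*$ denoting an optimal arm, Cauchy–Schwarz gives
$$\Delta_a\le\Delta_{\hat a}+\hat\Delta_a+\gamma_t\|z_a\|_t,\qquad \Delta_{\hat a}+\hat\Delta_*\le\gamma_t\|z_*\|_t.\tag{13}$$

**Lemma 6.** If $\gamma_t\le\beta_t$ and round $t$ raises no alarm, then $\Delta_{\hat a}\le2\tau_t$. If $\theta$ is also tie-free, then $\Delta_{\hat a}\le\psi_{c_t}(6\tau_t)$.

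*Proof.* By (13), $\Delta_{\hat a}\le\omega_t\le2\tau_t$. Let $a$ attain the maximum defining $\omega_t$. Again by (13),
$$\Delta_a\le2(\omega_t+\hat\Delta_a)=2\tau_t|z_a|.$$
So both $a$ and $\hat a$ have gap at most $2\tau_t|z_a|$. One of their features is at distance at least $|z_a|/2$ from $x^*$. Hence $\psi_{c_t}(6\tau_t)\ge\tau_t|z_a|\ge\omega_t$. ∎

An optimistic round with $\gamma_t\le\beta_t$ has $r_t\le2\beta_t\|X_t\|_t\le2\beta_t\sqrt{\ell_t}\,\|X_t\|_{G_t^{-1}}$. Lemma 6 and Cauchy–Schwarz therefore give, with an absolute constant $C$,
$$\sum_{t\le T}r_t\,\mathbf 1\{I_t=0,\ \gamma_t\le\beta_t\}\le Cd\sqrt T\,\ell_T^2.\tag{14}$$

**Proof of Theorem 3(a).** By (12) with $q=\ell_t$, we have $\mathbb P(\gamma_t>\beta_t)\le2/t$. There are at most $\ell_T^2+1$ safety rounds, and at most $\sum_{t\le T}(L_t+1)/t$ planned rounds in expectation. Every round costs at most $4\sqrt d$. Add (14). ∎

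**Lemma 7.** Let $\theta$ be tie-free. There are numbers $\epsilon_t\to0$ such that the event $\mathcal G_t\in\mathcal F_{t-1}$ defined by
$$\gamma_t\le\beta_t,\qquad F_t\preceq3\ell_t^2I,\qquad |S_t'|\le\ell_t^2,\qquad t(\Sigma-\epsilon_t\Pi)\preceq G_t\preceq t(\Sigma+\epsilon_tI)$$
has $\mathbb P(\mathcal G_t^c)=O(t^{-1}\ell_t^{-2})$. In particular, $\sum_t\mathbb P(\mathcal G_t^c)<\infty$. These bounds are uniform over the class in Theorem 3(b).

*Proof.* Let $t$ be large, and work on $\mathcal M(\ell_t+2\log\ell_t)$. For $s\in[t/\ell_t,t]$ we have $\ell_s\ge\ell_t-\log\ell_t$. So (12) gives $\gamma_s\le\beta_s$ for all these $s$.

Planned rounds satisfy $\upsilon_s\le(L_s+1)/s$. By a Chernoff bound, at most $\ell_t^2$ of them occur before $t$, except with probability $O(t^{-2})$. This gives the bound on $F_t$. The self-normalized bound then gives $|S'_t|^2=O(\ell_t^3)$.

By (14), the number of $s<t$ with $X_s\ne x^*(c_s)$ is at most
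$$t/\ell_t+3\ell_t^2+\#\{s<t:\operatorname{gap}(c_s)\le t^{-1/4}\}+Cd\,t^{3/4}\ell_t^2.$$
By Hoeffding's inequality, the following two statements hold except with probability $O(t^{-2})$:

- the third term is at most $tP(\operatorname{gap}\le t^{-1/4})+t^{3/4}=o(t)$;
- the matrix $\sum_{s<t}x^*(c_s)x^*(c_s)^\top$, which is supported on $V$, is within $t^{3/4}$ of $t\Sigma$.

Each of the $o(t)$ mismatches removes a matrix that is at most $\Pi$ and adds one that is at most $I$. This gives the bounds on $G_t$. ∎

**Proof of Theorem 3(b).** For large $t$, on $\mathcal G_t$ we have $G_t\succeq(pt/2)I$. Hence $w_t=0$. Also $\beta_t\|z\|_t\le\tau_t|z|$ for all $z$, so there is no alarm. Thus round $t$ is greedy on $\mathcal G_{t-1}\cap\mathcal G_t$. The complements of these events contribute $O(1)$ to both bounds.

On $\mathcal G_t$, (11) gives $|\hat\theta_t-\theta|\le C(|S_t|+\ell_t^3)/t$. The coordinates of $S_t$ are sub-Gaussian with variance proxy $t$. So $\mathbb E[|\hat\theta_t-\theta|^j;\mathcal G_t]=O(t^{-j/2})$ for each $j>0$. A greedy round with $r_t>0$ satisfies
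$$\operatorname{gap}(c_t)\le r_t\le2|\hat\theta_t-\theta|.$$
Condition on $\mathcal F_{t-1}$, apply the margin condition, and use $j=1+\alpha$ and $j=\alpha$. ∎

## 7. Proof of the upper bound

Fix a regular $\theta$. Choose $\sigma_0>0$ with $\Sigma\succeq4\sigma_0\Pi$. The first task is to show that enough information on $V^\perp$ stops all alarms, even at contexts arbitrarily close to a decision boundary.

**Lemma 8.** Fix $\eta\in(0,1]$. For $t$ beyond a deterministic threshold, almost surely round $t$ raises no alarm if
$$G_t\succeq\sigma_0t\Pi,\qquad F_t\preceq\ell_t^3I,\qquad \gamma_t\le\beta_t,$$
and
$$\|u\|_{F_t}\ge\big((1+2\eta)\beta_t+\gamma_t\big)N(u)\quad\text{for all }u\in V^\perp .$$

*Proof.* Drop the index $t$ from $\ell,\beta,\gamma,\tau,\omega$. Put $m=(1+\eta)\beta+\gamma$ and $\delta=\sqrt{\ell/(\sigma_0t)}$. Then $2\gamma\le m\le3\beta$ and $\beta\delta/\tau=O(1/\ell)$.

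If $\|y\|_{B_t}\le1$, then $|\Pi y|\le\delta$ and $\|y^\perp\|_{F_t}\le1+\ell^{3/2}\delta$. So for large $t$,
$$N(y^\perp)\le\frac{1+\ell^{3/2}\delta}{m+\eta\beta}\le\frac1m.$$
Almost surely $|x_a\cdot u|\le N(u)\Delta_a$ for all $a$ and all $u\in V^\perp$. Maximizing $z_a\cdot y$ over $\|y\|_{B_t}\le1$ therefore gives
$$\|z_a\|_t\le\delta|z_a|+(\Delta_a+\Delta_{\hat a})/m.\tag{15}$$

Take $a=*$ and use (13). This gives $\Delta_{\hat a}/2+\hat\Delta_*\le\beta\delta|z_*|$. Consequently, for large $t$,
$$\omega\ge\tau|z_*|-\hat\Delta_*\ge\tau|z_*|/2,\qquad \Delta_{\hat a}\le2\beta\delta|z_*|\le4\beta\delta\omega/\tau .$$

For a general arm $a$, (13) and (15) give
$$(m-\gamma)\|z_a\|_t\le3\beta\delta|z_a|+2\Delta_{\hat a}+\hat\Delta_a.$$
Since $|z_a|\le(\omega+\hat\Delta_a)/\tau$, it follows that
$$(1+\eta)\beta\|z_a\|_t\le(1+11\beta\delta/\tau)(\hat\Delta_a+\omega).$$
Once $11\beta\delta/\tau\le\eta$, there is no alarm. ∎

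We say that events indexed by $t$ hold *with overwhelming probability* (w.o.p.) if their failure probabilities are $O(\ell_t^{-A})$ for every $A$.

By identifiability and Hoeffding's inequality, there is $\lambda>0$ such that $\lceil k\rceil$ independent samples from $Q$ satisfy
$$\sum xx^\top\succeq\lambda kI\quad\text{with probability at least }1-Ce^{-k/C}.\tag{16}$$
Whether round $t$ is a safety round is determined by $\mathcal F_{t-1}$. So the pairs $Z_t$ in successive safety rounds are independent samples from $Q$; we extend this sequence by fresh samples if it is finite. Let $\mathcal S(k)$ be the event in (16) for the first $\lceil k\rceil$ of them.

### Step 1: a crude bound

An alarm at $t$ with $k_t<\ell_t^2-1$ is followed by a safety round. For large $t$, Lemma 8 excludes an alarm with $k_t\ge\ell_t^2-1$ on $\mathcal G_t\cap\mathcal S(\ell_t^2-1)$, because $\beta_t=O(\sqrt{\ell_t})$. These events have summable failure probabilities. So the expected number of alarms up to $T$ is at most $\mathbb Ek_{T+2}+O(1)$, and
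$$R_T\le C\,\mathbb Ek_{T+2}+\sum_{t\le T}\frac{\mathbb E\,Q(w_t\Delta)}t+\sum_{t\le T}\mathbb E[r_t;\ t\text{ greedy},\ \mathcal G_t]+O(1).\tag{17}$$
By Lemmas 6 and 4(b), on $\mathcal G_t$,
$$\mathbb E[r_t\mathbf 1\{t\text{ greedy}\}\mid\mathcal F_{t-1}]\le C\ell_t^4/t.\tag{18}$$
Hence $R_T=O(\ell_T^5)$. The remaining steps sharpen each of the three terms in (17).

### Step 2: accuracy of the estimate

We show that, for a suitable $C$, the event
$$\mathcal A_t=\mathcal G_t\cap\Big\{\sum_{s<t}|X_s^\perp|\le t^{1/8}\Big\}\cap\Big\{|\hat\theta_t-\theta|\le C\ell_t^{-1/8}\Big\}$$
holds w.o.p. The second condition follows from Lemma 4(a), Step 1 and Markov's inequality. On $\mathcal G_t\cap\mathcal M(\ell_t^{1/4})$, (12) gives $\gamma_t=O(\ell_t^{1/8})$. It therefore suffices to show that $B_t\succeq\sqrt{\ell_t}\,I/C$ w.o.p.

If $V=\mathbb R^d$, this holds on $\mathcal G_t$. Otherwise, for large $t$, the second condition implies
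$$\lambda_{\min}(G_s)\le1+t^{1/8}<\sqrt s\qquad\text{for all }s\in[\sqrt t,t].$$
So $w_s\ge\ell_t^{-1/2}$ throughout this interval. Every $s\in[\sqrt t,t)$ with $\upsilon_s\le1/(s\sqrt{\ell_t})$ then has $I_s=1$. By a Chernoff bound, there are at least $\sqrt{\ell_t}/4$ such indices w.o.p. They are selected independently of the $Z_s$, so (16) gives the claim.

### Step 3: greedy rounds cost $\kappa\log T$

Put $e=\hat\theta_t-\theta$ and work on $\mathcal A_t$. The vectors $G_te^\perp$, $\ell_tF_te$, $\ell_tS_t'$ and $(\ell_t+1)\theta$ are all $O(t^{1/8})$. So (11) gives $\Pi G_t\Pi e=\Pi S_t+O(t^{1/8})$. By the bounds on $G_t$,
$$|t\,\Pi e-\Sigma^+S_t|\le C\epsilon_t|S_t|+Ct^{1/8}.$$
By Lemma 7, $\mathbb ES_tS_t^\top=\mathbb EG_t-I\preceq t(\Sigma+o(1)I)$. Since $H=\Pi H\Pi$, it follows that
$$\mathbb E\big[\tfrac12\|e\|_H^2;\mathcal A_t\big]\le\frac{\kappa+o(1)}t,\qquad \mathbb E\big[|\Pi e|^2;\mathcal A_t\big]=O(1/t).$$
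On $\mathcal A_t\in\mathcal F_{t-1}$, the error $e$ tends to $0$ uniformly, so Lemma 4(c) applies. On $\mathcal G_t\setminus\mathcal A_t$ we use (18) and $\mathbb P(\mathcal A_t^c)=O(\ell_t^{-5})$. Thus
$$\sum_{t\le T}\mathbb E[r_t;\ t\text{ greedy},\ \mathcal G_t]\le(\kappa+o(1))\log T.\tag{19}$$

### Step 4: planned rounds cost $\Gamma\log T$

We claim that for each fixed $\eta>0$, w.o.p.,
$$Q(w_t\Delta)\le\Gamma+\eta,\qquad Q(w_t(x\cdot u)^2)\ge(2-\eta)N(u)^2\quad\text{for all }u\in V^\perp.\tag{20}$$
If $V=\mathbb R^d$, then $w_t=0$ on $\mathcal G_t$ for large $t$, and (20) holds. Assume now that $V\ne\mathbb R^d$. By Step 2, on $\mathcal A_t$ the plan is given by the program (10).

*Empirical integrals.* The support of $Q$ is bounded in some $\mathbb R^n$. Partitioning it into cells of diameter $\delta$ bounds the expected Wasserstein-1 distance between $Q_t$ and $Q$ by $C\delta+C(t\delta^n)^{-1/2}$. By Markov's inequality, this distance is at most $t^{-1/C}$ w.o.p. Work on this event and on $\mathcal A_t$.

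For every $L_t$-Lipschitz $w$ with $0\le w\le L_t$, the functions $w\Delta$ and $wxx^\top$ are $CL_t$-Lipschitz on the support of $Q$. Also $|\hat\Delta-\Delta|\le C\ell_t^{-1/8}=o(1/L_t)$. Uniformly over such $w$, therefore,
$$Q_t(w\hat\Delta)=Q(w\Delta)+o(1),\qquad Q_t(wxx^\top)=Q(wxx^\top)+o(1).\tag{21}$$

*Cost.* Take a nearly optimal $w$ in the definition of $\Gamma$, scale it up slightly, and approximate it in $L^1(Q)$. Since $N$ is a norm, this produces a bounded Lipschitz function $w^0\ge0$ and a number $\eta'>0$ with
$$Q(w^0\Delta)\le\Gamma+\eta/2,\qquad Q(w^0(x\cdot u)^2)\ge(2+\eta')N(u)^2\quad(u\in V^\perp).$$
We check that $w^0$ satisfies (10) for large $t$. Let $M=Q_t(w^0xx^\top)$, and suppose that $\|y\|_{M+G_t/\sqrt t}\le1$. Then $|\Pi y|\le Ct^{-1/4}$ and $\|y^\perp\|_M\le1+Ct^{-1/4}$. By (21), $N(y^\perp)\le1/\sqrt2$. Hence at each $Z_s$,
$$|x\cdot y|\le Ct^{-1/4}+\Delta/\sqrt2\le(\hat\Delta+1/L_t)/\sqrt2 .$$
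This is (10). So the program is feasible, and $Q_t(\hat w_t\hat\Delta)\le Q_t(w^0\hat\Delta)$. The first part of (20) follows from (21).

*Information.* For $u\in V^\perp$ we have $\|u\|^2_{G_t}/\sqrt t=o(1)|u|^2$. So (10) and (21) give
$$Q(\hat w_t(x\cdot u)^2)\ge2N_t(u)^2-o(1)|u|^2,\qquad N_t(u):=\max_{s<t}\frac{|x(Z_s)\cdot u|}{\Delta(Z_s)+2/L_t}.$$
Fix $u$ with $N(u)=1$, and fix $\epsilon\in(0,1)$. By the definition of $N$, there is $\delta>0$ with
$$Q\big(|x\cdot u|\ge(1-\epsilon)(\Delta+\delta)\big)>0.$$
Hence $N_t(u)\ge1-\epsilon$ w.o.p. Apply this on a finite $\epsilon$-net of the unit sphere of $N$. Since $N_t$ is a seminorm and $N_t\le N$, we obtain $N_t\ge(1-2\epsilon)N$ on all of $V^\perp$, w.o.p. This proves (20).

Since $w_t\le L_t+1$ always, and $\eta$ is arbitrary, (20) implies
$$\sum_{t\le T}\frac{\mathbb E\,Q(w_t\Delta)}t\le(\Gamma+o(1))\log T.\tag{22}$$

### Step 5: planned rounds collect the required information

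Let $F_t^{\rm p}$ be the sum of $X_sX_s^\top$ over planned rounds $s<t$. We claim that for each fixed $\eta\in(0,1)$, w.o.p.,
$$\|u\|^2_{F_t^{\rm p}}\ge(2-4\eta)\,\ell_tN(u)^2\quad\text{for all }u\in V^\perp.\tag{23}$$

Call $s\in[t^\eta,t)$ *good* if it is not a safety round and (20) holds at $s$. This is determined by $\mathcal F_{s-1}$. For large $t$ we have $w_s\le s$ on this interval. So a good round adds at least $(2-\eta)N(u)^2/s$ to $\|u\|^2_{F^{\rm p}_t}$ in conditional expectation.

The sum of $1/s$ over safety rounds in this interval is at most $(\ell_t^2+1)t^{-\eta}$. The sum of $1/s$ over indices where (20) fails has expectation $O(\ell_t^{-A})$ for every $A$, so it is at most $1$ w.o.p. Thus, w.o.p.,
$$\sum_{s\text{ good}}1/s\ge(1-\eta)\ell_t-O(1).$$

Each entry of $F_t^{\rm p}$ minus its compensator is a martingale with increments bounded by $2$. Its predictable variation is at most $\sum_{s<t}(L_s+1)/s=O(\ell_tL_t)$. By Freedman's inequality, it is at most $\ell_t^{3/4}$ in absolute value w.o.p. Since $(2-\eta)(1-\eta)>2-3\eta$ and $N$ is a norm, (23) follows.

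### Step 6: safety rounds are negligible

Fix $\eta>0$. Call an alarm at $s$ *excessive* if $k_s\ge\eta\ell_s$. We show that, w.o.p., there is no excessive alarm in the block $[t,2t]$.

On $\mathcal S(\eta\ell_t)$, every $s$ in the block with $k_s\ge\eta\ell_s$ has
$$F_s\succeq F_t^{\rm p}+\lambda\eta\ell_tI.$$
Apply (23) with a sufficiently small tolerance, and use $N(u)\le C|u|$. This gives a constant $\eta'>0$ such that, w.o.p., all these $s$ satisfy
$$\|u\|_{F_s}^2\ge(2+\eta')\ell_tN(u)^2\qquad(u\in V^\perp).$$
On $\mathcal G_t\cap\mathcal G_{2t}\cap\mathcal M(\ell_t^{1/4})$, monotonicity of $G_s$ and $F_s$ and inequality (12) give, uniformly over the block,
$$G_s\succeq\sigma_0s\Pi,\qquad F_s\preceq\ell_s^3I,\qquad \gamma_s=O(\ell_t^{1/8}),\qquad \beta_s^2=(2+o(1))\ell_t .$$
Lemma 8, with a sufficiently small tolerance, now excludes excessive alarms in the block.

Alarms in the block $[2^j,2^{j+1}]$ cause at most $O(j^2)$ safety rounds, because of the cap on $k_t$. An excessive alarm occurs in that block with probability $O(j^{-4})$. Hence excessive alarms cause $O(1)$ safety rounds in expectation over all time. The other alarms cause at most $\eta\ell_T+2$ safety rounds up to time $T$. Since $\eta$ is arbitrary,
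$$\mathbb Ek_T=o(\log T).\tag{24}$$

Substituting (19), (22) and (24) into (17) proves Theorem 2(b). ∎

**Remark.** Sections 6 and 7 use only that the noise is conditionally centered and 1-sub-Gaussian, with $\mathbb ES_tS_t^\top\preceq\mathbb EG_t-I$ in place of equality. So Theorems 2(b) and 3 hold for such noise as well. In particular, logarithmic regret at almost every parameter does not depend on Gaussianity. Only the matching lower bound uses it.
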